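\documentclass[11pt]{amsart}
\usepackage[margin=1.08in]{geometry}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title[A short proof of a classification of permutation binomials]
{A short proof of the classification of permutation binomials of the form
$X^r(X^{q-1}+a)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short, self-contained proof of the classification of the permutation
binomials \(X^r(X^{q-1}+a)\) over \(\mathbb F_{q^e}\), for all prime powers
\(q\) and all \(e\geqslant2\).  The classification was conjectured by Masuda,
Rubio, and Santiago, and proved by Fan and by Ni, Pang, Yu, and Yuan.  We attach
to the exponent \(r\) intervals of integers of lengths \(q,q^2,\ldots,q^{e-1}\)
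and show that, for a permutation binomial, they tile
\(\{1,\ldots,q+q^2+\cdots+q^{e-1}\}\).  The required congruence on \(r\) says
exactly that one of the intervals begins at \(1\).  The tiling is obtained by a
downward induction that uses one \(p\)-adic power sum at each step and treats
all characteristics alike.
\end{abstract}
\maketitle

\section{Introduction}

A \emph{permutation polynomial} of a finite field is a polynomial whose
evaluation map is bijective.  Permutation monomials are recognized by a single
greatest common divisor, but few families of binomials have a comparably
explicit description.  This paper concerns one that does, namely
\begin{equation}
 f(X):=X^r(X^{q-1}+a),\qquad r\geqslant1,\quad a\in\mathbb F_{q^e}^{\times},
 \label{eq:family}
\end{equation}
where \(q\) is a prime power and \(e\geqslant2\).  Throughout, we put
\[
 \ell_j:=\frac{q^j-1}{q-1}=1+q+\cdots+q^{j-1},\qquad \ell:=\ell_e.
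\]
Our purpose is to give a simpler proof of the following theorem of
Fan \cite[Theorem~1.1]{Fan26} and Ni--Pang--Yu--Yuan \cite[Theorem~1.1]{NPYY26}.

\begin{theorem}
\label{thm:main}
For every prime power \(q\) and every \(e\geqslant2\), the
binomial~\eqref{eq:family} is a permutation polynomial of \(\mathbb F_{q^e}\)
if and only if the following three conditions hold:
\begin{enumerate}[label=\textup{(\roman*)},ref=\roman*]
\item \label{item:coprime} \(\gcd(r,q-1)=1\);
\item \label{item:norm} \((-a)^{\ell}\ne1\);
\item \label{item:inverse} \(r\ell_h\equiv1\pmod{\ell}\) for some \(h\) with
\(1\leqslant h<e\) and \(\gcd(h,e)=1\).
\end{enumerate}
\end{theorem}

Under~\textup{(\ref{item:inverse})} we have \(f(x)=x^{rq^h}+ax^r\) on
\(\mathbb F_{q^e}\).  So the only permutations in the family are those obtained
by substituting a monomial into a linearized binomial.

\subsection*{Related work and novelty}

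Masuda--Rubio--Santiago \cite{MRS22} constructed these permutations, conjectured
that there are no others, and confirmed this for \(e\leqslant4\), and for
\(e=5,6\) when \(q\) is an odd prime.  Their paper also surveys the earlier
results in low degree.  Two proofs of the conjecture appeared in September 2026.
Fan \cite{Fan26} determines the base-\(q\) digits of \(r\bmod\ell\) one at a
time, using Farey sequences and mechanical words, with separate computations in
odd and even characteristic.  He then obtains~\textup{(\ref{item:inverse})} by
sorting the cyclic rotations of the digit word.

The work closest to ours is that of Ni--Pang--Yu--Yuan \cite{NPYY26}, who lift
Hermite's power sums to Galois rings.  Our three tools,
Lemmas~\ref{lem:power-sum}, \ref{lem:valuation} and~\ref{lem:inside}, are
forms of their Proposition~3.2, Lemma~2.1 and Lemma~3.3; we claim no novelty
for them, and we prove them in full.  Moreover, our
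Proposition~\ref{prop:digit} plays the role of their Proposition~4.5, with an
exponent that differs from theirs by a power of the characteristic.  Most of
their proof lies outside these tools.  It introduces a system of auxiliary
quotients and remainders \cite[Lemma~4.4]{NPYY26}, compares the first and last
indices at which a divisibility fails by two sign-tracking arguments
\cite[Propositions~4.6 and~4.7]{NPYY26}, and ends with an analysis of cyclic
shifts of digits \cite[Section~5]{NPYY26}.

What is new here is to take the \emph{disjointness of a family of intervals} as
the induction hypothesis.  One count then supplies all the information needed
to evaluate the next power sum, and a second count
gives~\textup{(\ref{item:inverse})}.  This replaces the three steps of
\cite{NPYY26} just listed, and likewise the Farey and rotation arguments of
\cite{Fan26}.  Intervals that are stretched by a factor \(q\) at each step are
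familiar as the gaps of rotation sets of the circle map \(t\mapsto qt\); see
\cite{Goldberg92,BS94}.  No result of that theory is used.

\subsection*{Proof strategy}

Only the necessity of~\textup{(\ref{item:inverse})} is difficult.  For
\(1\leqslant j<e\), let \(k_j\) be the least nonnegative residue of \(r\ell_j\)
modulo \(\ell\), and define the interval of integers
\begin{equation}
 I_j:=\{k_j,\,k_j+1,\,\ldots,\,k_j+q^j-1\}.
 \label{eq:intervals}
\end{equation}
The lengths of these intervals add up to \(\ell-1\).  We show that, if \(f\) is
a permutation, they tile \(\{1,\ldots,\ell-1\}\), so that \(k_h=1\) for some
\(h\).  For example, when \(q=3\), \(e=5\) and \(r=91\), the tiles are
\[
 I_2=\{1,\ldots,9\},\quad I_4=\{10,\ldots,90\},\quad
 I_1=\{91,92,93\},\quad I_3=\{94,\ldots,120\}.
\]

Section~\ref{sec:sums} collects the tools.  In Section~\ref{sec:digit}, the
power sum with exponent \(q^j-1\) places \(I_j\) inside
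\(\{1,\ldots,\ell-1\}\), and the one with exponent \(q^e-q^j\) shows that
\(k_j\equiv1\pmod q\) whenever \(I_j,\ldots,I_{e-1}\) are pairwise disjoint.
In Section~\ref{sec:tiling}, this congruence extends the disjointness to
\(I_{j-1}\), and the theorem follows.

\section{Lifted power sums and binomial valuations}
\label{sec:sums}

We begin with the easy parts of Theorem~\ref{thm:main}.  The construction in
the second assertion is that of \cite[Theorem~3.4]{MRS22}.

\begin{lemma}
\label{lem:elementary}
If \(f\) permutes \(\mathbb F_{q^e}\), then \textup{(\ref{item:coprime})} and
\textup{(\ref{item:norm})} hold.  If \textup{(\ref{item:coprime})},
\textup{(\ref{item:norm})} and \textup{(\ref{item:inverse})} hold, then \(f\)
permutes \(\mathbb F_{q^e}\).
\end{lemma}

\begin{proof}
If \textup{(\ref{item:coprime})} fails, then \(c^r=1\) for some
\(c\in\mathbb F_q^\times\setminus\{1\}\), and \(f(c)=f(1)\).  If
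\textup{(\ref{item:norm})} fails, then \(-a=x^{q-1}\) for some
\(x\in\mathbb F_{q^e}^\times\), and \(f(x)=f(0)\).

Now assume all three conditions.  Then \(r\) is prime to both \(q-1\) and
\(\ell\), so \(x\mapsto x^r\) is bijective.
Multiplying~\textup{(\ref{item:inverse})} by \(q-1\) gives
\(rq^h\equiv r+q-1\pmod{q^e-1}\).  Thus \(f(x)=L(x^r)\), where \(L\) is the
additive map \(y\mapsto y^{q^h}+ay\).  A nonzero \(y\) in the kernel of \(L\)
would give \((-a)^\ell=y^{(q^h-1)\ell}=1\), so \(L\) is bijective too.
\end{proof}

Write \(q=p^m\) with \(p\) prime, and let \(\nu\) be the \(p\)-adic valuation.
Let \(T\) be the group of \((q^e-1)\)-th roots of unity in an algebraic closure
of \(\mathbb Q_p\), and put \(\mathcal O:=\mathbb Z_p[T]\).  We use the standard
facts that \(\mathcal O\) is a discrete valuation ring with maximal ideal
\(p\mathcal O\) and residue field \(\mathbb F_{q^e}\), and that reduction maps
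\(T\) bijectively onto \(\mathbb F_{q^e}^\times\)
\cite[Chapter~IV, \S4]{Serre79}.  Let \(\widehat a\in T\) be the lift of \(a\).

Given an integer \(H\), call an integer \(n\) \emph{admissible for \(H\)} if
\[
 0\leqslant n\leqslant H\qquad\text{and}\qquad
 rH+(q-1)n\equiv0\pmod{q^e-1}.
\]

\begin{lemma}[Lifted power sums]
\label{lem:power-sum}
Suppose that \(f\) permutes \(\mathbb F_{q^e}\), and let \(0<H<q^e-1\).  Then
\begin{equation}
 \sum_{n\ \mathrm{admissible}}\binom Hn\widehat a^{\,H-n}\equiv0
 \pmod{p^{\nu(H)+1}}.
 \label{eq:power-sum}
\end{equation}
Consequently, no admissible \(n\) satisfies both
\[
 \nu\binom Hn\leqslant\nu(H)\qquad\text{and}\qquad
 \nu\binom Hn<\nu\binom H{n'}\ \text{ for all admissible }n'\ne n.
\]
\end{lemma}

\begin{proof}
For \(u,w\in\mathcal O\) and \(i\geqslant1\), the binomial theorem shows that
\(u\equiv w\pmod{p^i}\) implies \(u^p\equiv w^p\pmod{p^{i+1}}\).  Hence the
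class of \(u^H\) modulo \(p^{\nu(H)+1}\) depends only on the class of \(u\)
modulo \(p\).  Since \(f\) fixes \(0\), it permutes
\(\mathbb F_{q^e}^\times\), and therefore
\[
 \sum_{x\in T}\bigl(x^r(x^{q-1}+\widehat a)\bigr)^H
 \equiv\sum_{x\in T}x^H\pmod{p^{\nu(H)+1}}.
\]
Now \(\sum_{x\in T}x^d\) equals \(q^e-1\) if \(q^e-1\) divides \(d\), and
equals \(0\) otherwise.  So the right side vanishes, and the left side expands
to the unit \(q^e-1\) times the sum in~\eqref{eq:power-sum}.  Finally,
\(\widehat a\) is a unit, so an index \(n\) as in the last assertion would give
that sum the valuation \(\nu\binom Hn\leqslant\nu(H)\).
\end{proof}

Both exponents that we shall use are differences of two powers of \(p\).

\begin{lemma}[Binomial valuations]
\label{lem:valuation}
Let \(1\leqslant P<R\) be powers of \(p\), and let
\(1\leqslant n\leqslant R-P\).  Then
\[
 \nu\binom{R-P}{n}=\nu(P)+\nu\bigl(\lceil n/P\rceil\bigr)-\nu(n).
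\]
In particular, \(p\nmid\binom{R-1}{n}\) for \(0\leqslant n\leqslant R-1\).
\end{lemma}

\begin{proof}
For \(0\leqslant i<n\) we have \(0<P+i<R\), so \(\nu(R-P-i)=\nu(P+i)\).  Thus
\(\binom{R-P}{n}\) has the same valuation as
\[
 \frac{P(P+1)\cdots(P+n-1)}{n!}=\frac{n(n+1)\cdots(n+P-1)}{n\cdot(P-1)!}.
\]
The \(P\) factors in the last numerator form a complete residue system modulo
\(P\).  One of them is \(P\lceil n/P\rceil\).  The others have the same
valuations as their residues \(1,\ldots,P-1\), and so cancel the contribution
of \((P-1)!\).  The last assertion is the case \(P=1\), and is trivial for
\(n=0\).
\end{proof}

\section{Forcing the last digit}
\label{sec:digit}

In this section we locate the intervals~\eqref{eq:intervals} and then determine
the last base-\(q\) digit of their left endpoints.

\begin{lemma}
\label{lem:inside}
If \(f\) permutes \(\mathbb F_{q^e}\), then
\(I_j\subseteq\{1,\ldots,\ell-1\}\) for \(1\leqslant j<e\).
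\end{lemma}

\begin{proof}
Put \(H=q^j-1=(q-1)\ell_j\).  An integer \(n\in[0,H]\) is admissible for \(H\)
exactly when \(\ell\) divides \(k_j+n\).  As \(H<\ell\), there is at most one
such \(n\).  If there were one, then \(\nu\binom Hn=0\) by
Lemma~\ref{lem:valuation}, contrary to Lemma~\ref{lem:power-sum}.  So \(I_j\)
contains neither \(0\) nor \(\ell\), and the claim follows from
\(0\leqslant k_j<\ell\).
\end{proof}

\begin{proposition}[Digit forcing]
\label{prop:digit}
Suppose that \(f\) permutes \(\mathbb F_{q^e}\), and let \(1\leqslant j<e\).
If \(I_j,\ldots,I_{e-1}\) are pairwise disjoint, then \(k_j\equiv1\pmod q\).
\end{proposition}

\begin{proof}
\emph{Counting to the left of \(I_j\).}
The intervals \(I_j,\ldots,I_{e-1}\) have total length \(\ell-\ell_j\).  By
Lemma~\ref{lem:inside}, they leave exactly \(\ell_j-1\) points of
\(\{1,\ldots,\ell-1\}\) uncovered.  The set \(\{1,\ldots,k_j-1\}\) consists of
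some of these points and some of the intervals \(I_{j+1},\ldots,I_{e-1}\),
whose lengths are multiples of \(q^{j+1}\).  Hence
\begin{equation}
 k_j\equiv A\pmod{q^{j+1}}\qquad\text{for some }A\text{ with }
 1\leqslant A\leqslant\ell_j.
 \label{eq:count}
\end{equation}

\emph{The valuations.}
Put \(H=q^e-q^j=(q-1)\ell-q^j+1\).  Since \(H\equiv-(q-1)\ell_j\pmod{q^e-1}\),
an integer \(n\in[0,H]\) is admissible exactly when \(n\equiv k_j\pmod\ell\).
Lemma~\ref{lem:inside} gives \(1\leqslant k_j\leqslant\ell-q^j\), so the
admissible integers are
\[
 n_t:=k_j+(t-1)\ell,\qquad 1\leqslant t\leqslant q-1.
\]
From~\eqref{eq:count} and \(\ell\equiv q^j+\ell_j\pmod{q^{j+1}}\) we get
\[
 n_t\equiv(t-1)q^j+\bigl(A+(t-1)\ell_j\bigr)\pmod{q^{j+1}},
\]
where \(1\leqslant A+(t-1)\ell_j\leqslant(q-1)\ell_j<q^j\).  Therefore
\(\lceil n_t/q^j\rceil\equiv t\pmod q\).  As \(q\nmid t\) and
\(\nu(H)=\nu(q^j)\), Lemma~\ref{lem:valuation} yields
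\begin{equation}
 \nu\binom H{n_t}-\nu(H)=\nu(t)-\nu(n_t).
 \label{eq:valuations}
\end{equation}

\emph{A unique smallest valuation.}
Suppose that \(k_j\not\equiv1\pmod q\).  Since \(n_t\equiv k_j-1+t\pmod q\),
there is an \(s\) with \(1\leqslant s\leqslant q-1\) and \(q\mid n_s\).  Then
\[
 \nu(s)-\nu(n_s)\leqslant\nu(s)-m<0.
\]
For \(t\ne s\) we have \(n_t\equiv t-s\not\equiv0\pmod q\), so
\(\nu(n_t)=\nu(t-s)\).  The smaller of \(\nu(s)\) and \(\nu(t-s)\) is at most
\(\nu(t)\), and the larger is less than \(m\).  Thus
\(\nu(s)+\nu(t-s)<\nu(t)+m\), that is,
\[
 \nu(t)-\nu(n_t)>\nu(s)-m.
\]
By~\eqref{eq:valuations}, the valuation of \(\binom H{n_s}\) is less than
\(\nu(H)\) and less than that of every other \(\binom H{n_t}\).  This
contradicts Lemma~\ref{lem:power-sum}.
\end{proof}

\section{The tiling and the inverse congruence}
\label{sec:tiling}

The induction rests on the identity \(q\ell_i+1=\ell_{i+1}\), which shows that
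the map \(z\mapsto qz+r\) sends \(k_i\) to \(r\ell_{i+1}\) modulo \(\ell\).

\begin{proposition}[Tiling]
\label{prop:tiling}
If \(f\) permutes \(\mathbb F_{q^e}\), then \(I_1,\ldots,I_{e-1}\) form a
partition of \(\{1,\ldots,\ell-1\}\).
\end{proposition}

\begin{proof}
The lengths add up to \(\ell-1\), so by Lemma~\ref{lem:inside} it is enough to
prove disjointness.  We show by downward induction on \(j\) that
\(I_j,\ldots,I_{e-1}\) are pairwise disjoint, the case \(j=e-1\) being trivial.

Assume this for some \(j\geqslant2\), and suppose that \(I_{j-1}\) meets
\(I_i\), where \(j\leqslant i\leqslant e-1\).  Then \(k_{j-1}+x=k_i+y\) with
\(0\leqslant x<q^{j-1}\) and \(0\leqslant y<q^i\).  Applying
\(z\mapsto qz+r\) gives
\begin{equation}
 k_j+qx\equiv r\ell_{i+1}+qy\pmod\ell.
 \label{eq:push}
\end{equation}
The left side lies in \(I_j\), and hence in \(\{1,\ldots,\ell-1\}\).

If \(i<e-1\), the right side of~\eqref{eq:push} is congruent to
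\(k_{i+1}+qy\in I_{i+1}\), which also lies in \(\{1,\ldots,\ell-1\}\).  So
\(I_j\) meets \(I_{i+1}\), contrary to the induction hypothesis.

If \(i=e-1\), the right side of~\eqref{eq:push} is congruent to \(qy\), and
\(0\leqslant qy<(q-1)\ell\).  Hence
\[
 qy=k_j+qx+\lambda\ell\qquad\text{with }0\leqslant\lambda\leqslant q-2.
\]
But \(k_j\equiv1\pmod q\) by Proposition~\ref{prop:digit}, and
\(\ell\equiv1\pmod q\).  So \(q\) divides \(1+\lambda\), which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:elementary}, it remains to
prove~\textup{(\ref{item:inverse})} when \(f\) is a permutation.  By
Proposition~\ref{prop:tiling}, some \(I_h\) with \(1\leqslant h<e\) begins at
\(1\); that is, \(r\ell_h\equiv1\pmod\ell\).  For \(d=\gcd(h,e)\), the integer
\(\ell_d\) divides both \(\ell_h\) and \(\ell\).  Hence \(\ell_d=1\), and
\(d=1\).
\end{proof}

\end{document}
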